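\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\tv}{{\sf tv}}

\title{On the stability of the unregularized adaptive Metropolis algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the adaptive Metropolis algorithm converges, in every dimension, when its covariance regularization is removed. No projection and no fixed proposal component is added. The empirical covariance tends almost surely to the covariance of the target. We also obtain a quantitative strong law of large numbers, a rate in total variation and a central limit theorem. The results hold for all log-concave targets and all confining polynomial potentials, as well as for finite Gaussian mixtures and Student targets with sufficiently many moments.

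The proof rests on the observation that the chain and its running moments form a time-inhomogeneous Markov process whose transitions all preserve one measure. This gives a priori bounds on density ratios. Combined with local minorization on the sub-level sets of the potential, these bounds replace the simultaneous drift conditions of the existing theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The adaptive Metropolis algorithm}\label{sec-am}

Let $\pi(dx)=\pi(x)\,dx$ be a probability measure on $\RR^d$, with density $\pi(x)=e^{-U(x)}$ for a measurable potential $U:\RR^d\to\,]-\infty,+\infty]$. For a positive definite matrix $\Sigma$, let $q_\Sigma$ be the centered Gaussian density with covariance $\Sigma$. The Metropolis transition $P_\Sigma$ proposes a move from $x$ to $y$ with density $q_\Sigma(y-x)$ and accepts it with probability $1\wedge(\pi(y)/\pi(x))$.

The adaptive Metropolis algorithm of Haario, Saksman and Tamminen~\cite{hst} learns $\Sigma$ from the past of the chain. Fix a scale $s>0$, a regularization parameter $\epsilon\geq0$ and an initial time $n_0\geq1$. The initial state $(X_{n_0},M_{n_0},S_{n_0})$ is deterministic, with $X_{n_0}$ and $M_{n_0}$ in the interior of $\{U<\infty\}$ and $S_{n_0}$ positive definite. For $n>n_0$, given the past, we sample
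\begin{equation}\label{am-1}
X_n\sim P_{\Sigma_{n-1}}(X_{n-1},\cdot)\quad\mbox{with}\quad \Sigma_{n-1}:=s\,(S_{n-1}+\epsilon I),
\end{equation}
and we set, with $v^{\otimes2}:=vv'$,
\begin{equation}\label{am-2}
nM_n=(n-1)M_{n-1}+X_n,\qquad nS_n=(n-1)S_{n-1}+w_n\,(X_n-M_{n-1})^{\otimes2}.
\end{equation}
We allow two choices of weights. With $w_n=(n-1)/n$, the matrix $S_n$ is updated as an empirical covariance, as in~\cite{hst}. With $w_n=1$ we get the stochastic approximation form used in~\cite{am,vihola}.

The term $\epsilon I$ destroys the affine invariance of the method and has to be tuned. Without it, a small eigenvalue of $S_n$ slows the chain in the corresponding direction, and this could keep the eigenvalue small forever. The problem addressed here is whether the algorithm converges when $\epsilon=0$.

\subsection{Background}

The article~\cite{hst} proves a strong law of large numbers for $\epsilon>0$ and bounded densities with bounded support. The general theory of adaptive samplers~\cite{am,af,fmp,rr} combines slowly changing kernels with control of their ergodicity, usually through a drift condition that holds simultaneously for all parameter values. See~\cite{lv} for a recent account. Such control is often enforced by modifying the algorithm, with projections of the parameter~\cite{am}, a fixed component in the proposal~\cite{brr}, or adaptation restricted to a compact set~\cite{craiu}.

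Saksman and Vihola~\cite{sv} proved a law of large numbers and a central limit theorem on unbounded domains with no upper constraint on $S_n$. They require $\epsilon>0$, super-exponential tails and regular contours. Further stability results for adaptive recursions are given in~\cite{atv,fmp}.

The closest work is by Vihola~\cite{vihola}, who asks whether the algorithm can collapse when $\epsilon=0$. In dimension one, he shows that $S_n$ stays away from zero when $U$ is uniformly continuous, and he proves the strong law for a Laplace target. In higher dimensions, his results for proper targets concern a modified proposal with a fixed component. We know of no convergence theorem for \eqref{am-1}--\eqref{am-2} with $\epsilon=0$ and $d\geq2$, even for a Gaussian target.

We take the viewpoint of a common invariant measure from the analysis of Sinkhorn iterations by Akyildiz, Del Moral and M\'iguez~\cite{adm}. They read that nonlinear recursion as a time-inhomogeneous Markov semigroup whose transitions share an invariant measure. They bound the density ratios a priori, and obtain contraction from local minorization on the sub-level sets of the Lyapunov function $e^{\delta U}$. Our argument has similar ingredients, but the invariant measure lives on an enlarged space and has infinite mass. In addition, we have no drift inequality, so we contract in $\LL_2$ rather than in weighted total variation.

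Several other ingredients are classical. Invariant product measures for a process and its accumulated memory appear in the study of self-repelling motions~\cite{bg,ttv}. The operator approach to concentration goes back to~\cite{gillman,lezaud}, and its time-inhomogeneous use is close to~\cite{scz}. We also use path arguments~\cite{ds}, weak Poincar\'e inequalities~\cite{alpw,rw}, and a determinant identity familiar from stochastic regression~\cite{lw}.

\subsection{Contributions}

\begin{itemize}
\item {\em A common invariant measure:} The product of $\pi$ with the Lebesgue measure on the running moments is preserved by every step of the algorithm. Concentration inequalities then hold for the adaptive chain at the price of a polynomial prefactor (Lemma~\ref{lem-inv} and Proposition~\ref{prop-conc}).

\item {\em Absence of collapse:} For $\epsilon=0$ and in any dimension, $S_n$ converges almost surely to the covariance of $\pi$. This answers the question of~\cite{vihola} for the targets described in Section~\ref{sec-cond}, which include all log-concave ones.

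\item {\em Limit theorems without geometric ergodicity:} We prove a strong law with a rate, a total variation estimate and a central limit theorem (Theorem~\ref{theo-main}). They hold for every $\epsilon\geq0$. For $\epsilon>0$ they cover heavy tails and irregular contours that are excluded in~\cite{sv}.
\end{itemize}

\subsection{Outline of the article}

Section~\ref{sec-main} describes the enlarged semigroup and states the results. Section~\ref{sec-op} contains three estimates for a fixed Metropolis operator. Section~\ref{sec-adapt} transfers them to the adaptive chain and proves the strong law. Examples are given in Section~\ref{sec-ill}. Appendix~\ref{app-frozen} proves the total variation estimate and the central limit theorem, and Appendix~\ref{app-tech} proves a geometric lemma.

\subsection{Some basic notation}

We write $|v|$ for the Euclidean norm, $B(x,r)$ for closed balls, and $|v|_S:=(v'S^{-1}v)^{1/2}$. Symmetric matrices carry the spectral norm and the L\"owner order. The mean and covariance of $\pi$ are $M_\pi$ and $S_\pi$. We set $\Ca_r:=\{U\leq r\}$ and $\Vert\nu_1-\nu_2\Vert_\tv:=\sup_A|\nu_1(A)-\nu_2(A)|$.

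The operator $P_\Sigma$ is self-adjoint on $\LL_2(\pi)$, with Dirichlet form
$$
\Ea_\Sigma(h):=\pi\big(h\,(h-P_\Sigma h)\big)=\frac12\iint q_\Sigma(y-x)\,\big(\pi(x)\wedge\pi(y)\big)\,(h(x)-h(y))^2\,dx\,dy.
$$
Its spectrum lies in $[0,1]$ (cf.~\cite{baxendale}). Indeed, $q_\Sigma(y-x)$ and $\pi(x)\wedge\pi(y)=\int_0^\infty1_{\pi(x)>t}1_{\pi(y)>t}\,dt$ are positive semi-definite kernels, hence so is their product, and rejections add a nonnegative multiplication operator.

The acceptance rule does not depend on $\Sigma$. Pinsker's inequality for the proposals therefore gives a constant $c_d$ such that
\begin{equation}\label{tv-lip}
\Vert\delta_xP_\Sigma-\delta_xP_{\Sigma'}\Vert_\tv\leq c_d\,\Vert\Sigma^{-1/2}\Sigma'\Sigma^{-1/2}-I\Vert.
\end{equation}

\section{Statement of main results}\label{sec-main}

\subsection{Adaptive semigroups}

Let $\Theta$ be the space of pairs $\theta=(m,A)$ with $m\in\RR^d$ and $A$ a symmetric matrix. It has dimension $D:=d(d+3)/2\geq2$. We set
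$$
\theta_n=(m_n,A_n):=(nM_n,nS_n)\quad\mbox{and}\quad\Sigma_n(\theta):=s\,(A/n+\epsilon I).
$$
The pair $(X_n,\theta_n)$ is a Markov chain, and its step $n$ has two stages. The first is the transition $\Pa_n$ that keeps $\theta$ fixed and moves $x$ according to $P_{\Sigma_{n-1}(\theta)}$. When $A$ is not positive definite, which never happens along the algorithm, we let $\Pa_n$ keep $x$ fixed as well. The second stage is the map
$$
T_n(x,m,A):=\Big(x,\ m+x,\ A+w_n\big(x-\tfrac{m}{n-1}\big)^{\otimes2}\Big).
$$

\begin{lem}\label{lem-inv}
Let $\mu:=\pi\otimes\Leb$ on $\RR^d\times\Theta$. For every $n>n_0$, the transition $\Pa_n$ is $\mu$-reversible and $T_n$ is a bijection that preserves $\mu$.
\end{lem}

\begin{proof}
For each $\theta$, the move of $x$ is $\pi$-reversible. For each $x$, the map $T_n$ translates $A$ by a function of $m$ and then translates $m$. Both operations are bijections of $\Theta$ that preserve $\Leb$.
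\end{proof}

Thus a step of the algorithm sends a $\mu$-density $h$ to $(\Pa_nh)\circ T_n^{-1}$. It increases neither the $\LL_\infty(\mu)$ norm nor the $\LL_2(\mu)$ norm.

\subsection{Regularity conditions}\label{sec-cond}

Let $\kappa>0$.

\medskip
\noindent\textbf{Condition} {\it $\Ha_\kappa(U)$: We have $U=U_0+U_1$, where $U_1$ is bounded and measurable and $U_0$ satisfies one of the following.
\begin{itemize}
\item[(a)] The function $U_0:\RR^d\to\,]-\infty,+\infty]$ is convex and lower semi-continuous.
\item[(b)] The function $U_0:\RR^d\to\RR$ is continuously differentiable, and there is a constant $c$ such that for every $x$,
$$
|x|+|\nabla U_0(x)|\leq c\,e^{\kappa U_0(x)},
$$
and $x$ is joined to $0$ by a continuous path on which $U_0\leq(1+\kappa)U_0(x)+c$.
\end{itemize}}
\medskip

The path condition limits the depth of distant wells. In case (a), we translate the coordinates so that $U_0$ is bounded on some ball $B(0,r_0)$. Integrable log-concave functions decay exponentially. Hence in both cases $U$ is bounded below and, for $\kappa<1/(2d)$ and some constant $c$,
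\begin{equation}\label{lyap}
1+|x|\leq c\,e^{\kappa U(x)}\quad\mbox{and}\quad\pi(V)<\infty\quad\mbox{with}\quad V:=e^{U/2}.
\end{equation}

\subsection{A stability theorem}

Set $\pi_n(f):=n^{-1}\sum_{n_0<k\leq n}f(X_k)$ and $\Sigma_\star:=s(S_\pi+\epsilon I)$.

\begin{theo}\label{theo-main}
There is a constant $C_d$, depending only on $d$, with the following property. Assume $\Ha_\kappa(U)$ for some $\kappa>0$ such that $\beta:=C_d\kappa\leq1/100$. Then the following hold for every $s>0$, every $\epsilon\geq0$ and every initial state as in Section~\ref{sec-am}.
\begin{enumerate}
\item[(i)] For any measurable $f$ such that $fe^{-2\kappa U}$ is bounded,
$$
\PP\Big(|\pi_n(f)-\pi(f)|+|M_n-M_\pi|+\Vert S_n-S_\pi\Vert>n^{-1/2+\beta}\Big)=O(n^{-2}).
$$
In particular, $\pi_n(f)\to\pi(f)$, $M_n\to M_\pi$ and $S_n\to S_\pi$ almost surely.
\item[(ii)] We have $\Vert\mathrm{Law}(X_n)-\pi\Vert_\tv=O(n^{-1+\beta})$.
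\item[(iii)] For bounded measurable $f$ with $\pi(f)=0$, the variable $\sqrt n\,\pi_n(f)$ converges in law to a centered Gaussian with variance
$$
\sigma^2(f):=\pi(f^2)+2\sum_{j\geq1}\pi\big(f\,P_{\Sigma_\star}^jf\big)<\infty.
$$
\end{enumerate}
\end{theo}

Since (a) does not involve $\kappa$, we obtain the following consequence.

\begin{cor}
Let $\pi$ be any log-concave density on $\RR^d$ and let $\epsilon=0$. For every $\eta>0$ and every measurable $f$ of polynomial growth, almost surely
$$
|\pi_n(f)-\pi(f)|+\Vert S_n-S_\pi\Vert=O(n^{-1/2+\eta}).
$$
\end{cor}

\subsection{Comments}

The variance in (iii) is that of a Metropolis chain which is given $S_\pi$ in advance. Adaptation therefore has no asymptotic cost in this sense.

The theorem has limitations. The implied constants depend on the target and on the initial state, and we do not optimize $C_d$. For polynomial tails we need many more than two moments, and we do not know whether finite variance suffices. We only treat the step size $1/n$. Finally, for $\epsilon>0$ our conditions do not contain those of~\cite{hst,sv}, which allow arbitrary bounded supports and arbitrarily fast growth of $\nabla U$, respectively.

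\section{Contraction of Metropolis operators}\label{sec-op}

From now on we assume $\Ha_\kappa(U)$, fix a time horizon $N$, and set
$$
u:=30D\log N\quad\mbox{and}\quad\Lambda:=e^{4\kappa u}=N^{120D\kappa}.
$$
All estimates are stated for $N$ large enough. The letter $C$ denotes constants that depend only on $d$. The letter $c$ denotes positive constants that may depend on all the data except $N$, so that $c\leq\Lambda$ for large $N$. Both may change from line to line. Only finitely many values of $C$ occur, and we choose $C_d$ so that every power of $\Lambda$ below is at most $N^\beta\leq N^{1/100}$.

Condition $\Ha_\kappa(U)$ gives
\begin{equation}\label{ball}
\Ca_{3u}\subset\{U_0\leq7u/2\}\subset B(0,\Lambda).
\end{equation}
In case (b) we have $|\nabla U_0|\leq\Lambda$ on $\{U_0\leq7u/2+2\}$, and therefore
\begin{equation}\label{osc}
U_0(x)\leq7u/2\quad\mbox{and}\quad|y-x|\leq1/\Lambda\quad\Longrightarrow\quad|U_0(y)-U_0(x)|\leq1.
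\end{equation}

\subsection{Weighted operator norms}

\begin{lem}\label{lem-fk}
Let $|f|\leq1$, $a\in\,]0,1]$ and $\gamma\geq1$ be such that
\begin{equation}\label{func}
\pi(fh^2)\leq a\,\pi(h^2)+\gamma\,\Ea_\Sigma(h)\quad\mbox{for all }h\in\LL_2(\pi).
\end{equation}
Then $\Vert e^{tf}P_\Sigma h\Vert_2\leq e^{ta+2t^2}\Vert h\Vert_2$ for $0<t\leq1/(2\gamma)$.
\end{lem}

\begin{proof}
Put $g=P_\Sigma h$. Since $\lambda^2(1-\lambda)\leq1-\lambda^2$ on $[0,1]$, the spectral theorem gives $\Ea_\Sigma(g)\leq\Vert h\Vert_2^2-\Vert g\Vert_2^2$. Using $e^{2tf}\leq1+2tf+4t^2$ and $2t\gamma\leq1$, we get
$$
\Vert e^{tf}g\Vert_2^2\leq(1+2ta+4t^2)\Vert g\Vert_2^2+\big(\Vert h\Vert_2^2-\Vert g\Vert_2^2\big)\leq(1+2ta+4t^2)\Vert h\Vert_2^2.\qedhere
$$
\end{proof}

\subsection{Local minorization on sub-level sets}

\begin{lem}\label{lem-poin}
There is $\gamma_0=\Lambda^C\geq2$ with the following property. Assume
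\begin{equation}\label{ell}
\Lambda^{-6}I\leq\Sigma\leq\Lambda^3I.
\end{equation}
Then $P_\Sigma$ accepts a move from any $x\in\Ca_{3u}$ with probability at least $1/\gamma_0$. Moreover, for $h\in\LL_2(\pi)$ and $\overline h:=\pi(h\,|\,\Ca_{3u})$,
\begin{equation}\label{poin}
\int_{\Ca_{3u}}(h-\overline h)^2\,d\pi\leq\gamma_0\,\Ea_\Sigma(h).
\end{equation}
\end{lem}

\begin{proof}
Put $\delta=\Lambda^{-3}$ and $r=\Lambda^{-5}$. By \eqref{ell} we have the minorization
\begin{equation}\label{minor}
q_\Sigma(z)\geq\Lambda^{-C}\quad\mbox{for }|z|\leq4\delta.
\end{equation}
We claim that every $x\in\Ca_{3u}$ admits points $z_0=x,z_1,\ldots,z_J=0$, with $1\leq J\leq\Lambda^C$, such that
\begin{equation}\label{chain}
|z_j-z_{j-1}|\leq2\delta\quad\mbox{and}\quad\pi\geq\pi(x)/\Lambda\ \mbox{ on }B_j:=B(z_j,r),\qquad1\leq j\leq J.
\end{equation}
In case (a), take $J=\lceil\Lambda/\delta\rceil$ and $z_j=(1-j/J)x$. Since $r\leq r_0/J$, each $B_j$ lies in the convex hull of $x$ and $B(0,r_0)$. On this hull $U_0\leq U_0(x)+c$, because $U_0$ is convex and bounded below.

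In case (b), the path from $x$ to $0$ stays in $\{U_0\leq7u/2\}$, and along it $U_0\leq U_0(x)+3\kappa u+c$. Take a grid of closed cubes of diameter $\delta$. By \eqref{ball}, the path meets at most $\Lambda^C$ of them. By connectedness, these contain a sequence of distinct, consecutively touching cubes leading from $x$ to $0$. Pick a point of the path in each and append $0$. Then \eqref{chain} follows from \eqref{osc}.

The bound on the acceptance probability follows from \eqref{minor} and \eqref{chain} by considering proposals in $B_1$. Next, let $h_j$ be the Lebesgue average of $h$ on $B_j$, and set
$$
e(x):=\int q_\Sigma(y-x)\,(\pi(x)\wedge\pi(y))\,(h(x)-h(y))^2\,dy,\quad\mbox{so that}\quad\int e(x)\,dx=2\,\Ea_\Sigma(h).
$$
Jensen's inequality, \eqref{minor} and \eqref{chain} give
$$
\pi(x)(h(x)-h_1)^2\leq\Lambda^Ce(x)\quad\mbox{and}\quad\pi(x)(h_j-h_{j+1})^2\leq\Lambda^C\Ea_\Sigma(h).
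$$
By Cauchy--Schwarz, $\pi(x)(h(x)-h_J)^2\leq\Lambda^C(e(x)+\Ea_\Sigma(h))$. The number $h_J$ is the average on $B(0,r)$ and does not depend on $x$. We integrate over $\Ca_{3u}$, whose volume is at most $\Lambda^C$. Replacing $h_J$ by $\overline h$ can only decrease the left side.
\end{proof}

\subsection{Escape from thin ellipsoids}

Lemma~\ref{lem-poin} is of no use when $\Sigma$ has an eigenvalue of order $1/N$. In that regime we show instead that the chain moves away from $M$ on the scale of $S$. Put $K:=\kappa^{-1/2}$ and
$$
E_{M,S}:=\{x:|x-M|_S\leq K\}.
$$
We say that $(M,S)$ is \emph{thin} if $0<S\leq\Lambda^3I$, the smallest eigenvalue of $S$ is at most $\Lambda^{-4}$ and, in case (a), there is a point $p$ such that
\begin{equation}\label{fit}
|p-M|_S\leq1\quad\mbox{and}\quad\{y:|y-p|_S\leq1/u\}\subset\{U_0\leq2u\}.
\end{equation}

\begin{lem}\label{lem-thin}
If $(M,S)$ is thin, then \eqref{func} holds for $\Sigma=sS$ and the indicator function $f$ of $E_{M,S}\cap\Ca_u$, with $a=1/4$ and $\gamma=\Lambda^C$.
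\end{lem}

\begin{proof}
Write $E=E_{M,S}$ and $\rho=\Lambda^{-3}$. Let $\lambda\leq\Lambda^{-4}$ be the smallest eigenvalue of $S$, with unit eigenvector $v$. We construct a constant $c_0\in\,]0,1]$ depending only on $U$ and, with $J:=\lceil16/c_0\rceil$, affine maps $\Phi_1,\ldots,\Phi_J$ such that:
\begin{enumerate}
\item each $\Phi_j$ has determinant at least $1/2$, and the sets $\Phi_j(E)$ are disjoint;
\item if $x\in E\cap\Ca_u$, $|z|_S\leq\rho$ and $y=\Phi_j(x)+z$, then $|y-x|_S\leq c$ and $\pi(y)\geq c_0\pi(x)$.
\end{enumerate}

In case (b), let $\Phi_j(x)=x+3Kj\sqrt\lambda\,v$. The images of $E$ are $|\cdot|_S$-balls of radius $K$ whose centers are at least $3K$ apart. We have $|y-x|_S\leq3KJ+1$ and $|y-x|\leq3KJ\Lambda^{-2}+\Lambda^{-3/2}\leq1/\Lambda$. Thus \eqref{osc} gives (2) with $c_0=\exp(-1-2\sup|U_1|)$.

In case (a), choose $y_\star\in\{r_0v,-r_0v\}$ with $|v'(y_\star-M)|\geq r_0$. Then $R:=|y_\star-M|_S\geq r_0\Lambda^2$. With $\alpha_j:=3Kj/R$, let
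$$
\Phi_j(x)=(1-\alpha_j-1/u)\,x+\alpha_j\,y_\star+p/u.
$$
Both $\alpha_j$ and $1/u$ tend to zero as $N\to\infty$. The images of $E$ are $|\cdot|_S$-balls of radius at most $K$ whose centers are at least $3K$ apart, which gives (1). We also have $|y-x|_S\leq3KJ+1$. The point $y$ is a convex combination of $x$, $y_\star$ and $p+uz$, with weight $1/u$ on the last one. Since $|uz|_S\leq1/u$, we deduce from \eqref{fit} that
$$
U_0(y)\leq(1-\alpha_j-1/u)\,U_0(x)+\alpha_jU_0(y_\star)+2\leq U_0(x)+c',
$$
where $c'$ depends only on $\inf U_0$ and $\sup_{B(0,r_0)}U_0$. This gives (2).

For $x$ and $y$ as in (2), we have
$$
h(x)^2\pi(x)\leq\frac2{c_0}\,(h(x)-h(y))^2\,(\pi(x)\wedge\pi(y))+\frac2{c_0}\,h(y)^2\pi(y).
$$
Average over $j$ and over $z$ uniform in $\{|z|_S\leq\rho\}$, then integrate over $x\in E\cap\Ca_u$. Since $|y-x|_S\leq c$, the density of $y$ given $(x,j)$ is at most $c\rho^{-d}q_{sS}(y-x)$. So the first term contributes at most $\Lambda^C\Ea_{sS}(h)$. For fixed $z$, property (1) and a change of variables bound the contribution of the second term by $4\pi(h^2)/(c_0J)\leq\pi(h^2)/4$.
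\end{proof}

\section{Adaptive contraction properties}\label{sec-adapt}

Lemma~\ref{lem-inv} applies to densities, whereas the algorithm starts from a point. We therefore first study a randomized chain. It starts from the same position $x_0:=X_{n_0}$, but $\theta_{n_0}$ is drawn uniformly from the ball of radius $N^{-5}$ around its prescribed value. The notation $(X_n,\theta_n)$ refers to this chain until the randomization is removed in Section~\ref{sec-lln}.

The matrices $A_n$ are nondecreasing, so $A_n\geq I/c$. If $n\leq N$ and $X_k\in\Ca_u$ for all $k\leq n$, then \eqref{ball} gives
\begin{equation}\label{box}
|M_n|\leq\Lambda,\qquad S_n\leq5\Lambda^2I,\qquad\theta_n\in\Theta_N:=\{|m|\leq N^2,\ \Vert A\Vert\leq N^2\}.
\end{equation}
Note that $\Leb(\Theta_N)\leq N^{3D}$. We also set
\begin{equation}\label{welford}
A_n^\circ:=A_{n_0}+n_0(M_{n_0}-M_n)^{\otimes2}+\sum_{n_0<k\leq n}(X_k-M_n)^{\otimes2}.
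\end{equation}
The usual recursion for empirical covariances shows that $A_n=A_n^\circ$ when $w_k=(k-1)/k$. When $w_k=1$, it follows that $A_n^\circ\leq A_n\leq2A_n^\circ$ and, in the situation of \eqref{box}, that $\Vert A_n-A_n^\circ\Vert\leq c\Lambda^2\log N$.

\subsection{Density ratio estimates}

Let $\tau$ be the time of the first accepted move.

\begin{lem}\label{lem-dens}
For $n_0<k\leq N$, the laws of $(X_k,\theta_{k-1})$ and $(X_k,\theta_k)$, restricted to the event $\{\tau\leq k\}$, have $\mu$-densities bounded by $N^{7D}$. In addition, the event
$$
\Omega:=\{\tau\leq N^{1/4}\}\cap\{X_k\in\Ca_u\mbox{ for all }k\leq N\}
$$
has probability at least $1-2N^{-3}$.
\end{lem}

\begin{proof}
On $\{\tau\geq k\}$, the parameter $\theta_{k-1}$ is the image of $\theta_{n_0}$ under a fixed volume-preserving map. Its law on this event has Lebesgue density at most $cN^{5D}$. Since $\Sigma_{k-1}\geq I/(cN)$, an accepted move from $x_0$ has $\pi$-density at most $cN^{d/2}/\pi(x_0)$. Hence the law of $(X_k,\theta_{k-1})$ on $\{\tau=k\}$ has $\mu$-density at most $cN^{5D+d/2}$. By Lemma~\ref{lem-inv}, later stages preserve this bound. Summing over the values of $\tau$ proves the first claim.

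Before time $\tau$ we have $\Sigma_k\leq cI$, and $U$ is bounded near $x_0$. So each proposal is accepted with probability at least $1/c$, and $\PP(\tau>N^{1/4})\leq N^{-3}$.

If the chain first leaves $\Ca_u$ at time $k$, then $\tau\leq k$ and $\theta_{k-1}\in\Theta_N$. By the first claim and \eqref{lyap}, the probability that this happens for some $k\leq N$ is at most
$$
N\cdot N^{7D}\cdot N^{3D}\cdot\pi(V)\,e^{-u/2}=\pi(V)\,N^{1-5D}\leq N^{-3}.\qedhere
$$
\end{proof}

\subsection{A concentration inequality}

In the next result, both the test functions and the kernels may depend on the adapted parameter.

\begin{prop}\label{prop-conc}
Let $N^{1/4}\leq j<j+L\leq N$, $a\in\,]0,1]$ and $\gamma\geq1$. For $j<k\leq j+L$, let $G_k\subset\Theta_N$ be a measurable set of parameters with $A>0$, and let $f_k$ be a measurable function on $\RR^d\times\Theta$ with $|f_k|\leq1$. Assume that \eqref{func} holds for $f=f_k(\cdot,\theta)$ and $\Sigma=\Sigma_{k-1}(\theta)$ whenever $\theta\in G_k$. Then, with $t:=(a/4)\wedge(1/(2\gamma))$,
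$$
\PP\Big(\tau\leq j,\ \ \theta_{k-1}\in G_k\mbox{ for all }j<k\leq j+L,\ \ \sum_{j<k\leq j+L}f_k(X_k,\theta_{k-1})\geq2aL\Big)\leq N^{5D}e^{-Lat/2}.
$$
\end{prop}

\begin{proof}
Let $h_j$ be the $\mu$-density of $(X_j,\theta_j)$ on $\{\tau\leq j\}$. Its mass is at most one, so Lemma~\ref{lem-dens} gives $\Vert h_j\Vert_{\LL_2(\mu)}\leq N^{7D/2}$. Define recursively
$$
g_k:=1_{G_k}(\theta)\,e^{tf_k}\,\Pa_kh_{k-1}\quad\mbox{and}\quad h_k:=g_k\circ T_k^{-1}.
$$
By the Markov property and Lemma~\ref{lem-inv},
$$
\mu(g_{j+L})=\EE\Big[1_{\tau\leq j}\prod_{j<k\leq j+L}1_{G_k}(\theta_{k-1})\,e^{tf_k(X_k,\theta_{k-1})}\Big].
$$
Apply Lemma~\ref{lem-fk} for each fixed $\theta\in G_k$ and integrate over $\theta$. As $T_k$ preserves $\mu$, we obtain
$$
\Vert h_k\Vert_{\LL_2(\mu)}=\Vert g_k\Vert_{\LL_2(\mu)}\leq e^{ta+2t^2}\,\Vert h_{k-1}\Vert_{\LL_2(\mu)}.
$$
The function $g_{j+L}$ vanishes outside $\RR^d\times\Theta_N$, which has $\mu$-measure at most $N^{3D}$. By Cauchy--Schwarz, $\mu(g_{j+L})\leq N^{5D}e^{L(ta+2t^2)}$. We conclude with Markov's inequality and $2t^2\leq at/2$.
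\end{proof}

\subsection{Covariance lower bounds}

The following deterministic fact is proved in Appendix~\ref{app-tech}.

\begin{lem}\label{lem-hull}
In case (a), on the event $\Omega$, the pair $(M_n,S_n)$ satisfies \eqref{fit} for every $n_0\leq n\leq N$.
\end{lem}

\begin{prop}\label{prop-lower}
Let $\epsilon=0$. With probability at least $1-3N^{-3}$, the event $\Omega$ occurs and $S_n\geq\Lambda^{-5}I$ for every $n\in[\sqrt N,N]$.
\end{prop}

\begin{proof}
Consider the dyadic blocks $]2^i,2^{i+1}]$ contained in $[\sqrt N/\Lambda,N]$. For each of them, apply Proposition~\ref{prop-conc} with the constants of Lemma~\ref{lem-thin}. We take for $G_k$ the set of $(m,A)\in\Theta_N$ such that $(M,S)=(m,A)/(k-1)$ is thin, and for $f_k$ the indicator function of $\{x\in E_{M,S}\cap\Ca_u\}$. Since $2^i\geq N^{0.49}$ and $\Lambda^C\leq N^{0.01}$, the resulting bounds sum to less than $N^{-3}$.

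Thus, with probability at least $1-3N^{-3}$, the event $\Omega$ occurs and every block has the following property. If $(M_{k-1},S_{k-1})$ is thin for all $k$ in the block, then
\begin{equation}\label{out}
|X_k-M_{k-1}|_{S_{k-1}}>K
\end{equation}
for at least half of these $k$. We work on this event.

When \eqref{out} holds, the rank-one update formula and $w_k\geq(k-1)/k$ give
$$
\frac{\det A_k}{\det A_{k-1}}=1+\frac{w_k}{k-1}\,|X_k-M_{k-1}|_{S_{k-1}}^2\geq1+\frac{K^2}k\geq e^{K^2/(2k)}.
$$
So $\log\det A_k$ increases by at least $K^2/8$ over such a block.

Fix $n\in[\sqrt N,N]$ and suppose that $S_k$ has an eigenvalue at most $\Lambda^{-4}$ for every $k\in[n/\Lambda,n]$. By \eqref{box} and Lemma~\ref{lem-hull}, all the pairs $(M_k,S_k)$ in this range are thin. The range contains at least $\log_2\Lambda-2\geq\log\Lambda$ dyadic blocks. Hence
$$
\log\det A_n-\log\det A_{n_0}\geq\frac{K^2}8\log\Lambda=15D\log N.
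$$
But \eqref{box} bounds the left side by $2d\log N+c$, a contradiction. Therefore $S_k\geq\Lambda^{-4}I$ for some $k\in[n/\Lambda,n]$. Since $A_n\geq A_k$, we get $S_n\geq(k/n)S_k\geq\Lambda^{-5}I$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo-main}(i)}\label{sec-lln}

With probability at least $1-3N^{-3}$, the event $\Omega$ occurs and $\Sigma_n$ satisfies \eqref{ell} for all $n\in[\sqrt N,N]$. This follows from \eqref{box} when $\epsilon>0$, and from \eqref{box} and Proposition~\ref{prop-lower} when $\epsilon=0$.

Let $|f|\leq c\,e^{2\kappa U}$. Then $|f|\leq\Lambda$ on $\Ca_u$. Also $|\pi(f\,|\,\Ca_u)-\pi(f)|\leq c\,e^{-u/4}\leq1/N$, by \eqref{lyap}. The function
$$
F:=\frac1{2\Lambda}\,\big(f-\pi(f\,|\,\Ca_u)\big)\,1_{\Ca_u}
$$
is centered and bounded by one. If $\Sigma$ satisfies \eqref{ell}, then Cauchy--Schwarz and \eqref{poin} give, for every $a>0$,
$$
|\pi(Fh^2)|=\big|\pi\big(F(h-\overline h)(h+\overline h)\big)\big|\leq2\sqrt{\gamma_0\Ea_\Sigma(h)}\,\Vert h\Vert_2\leq a\,\pi(h^2)+\frac{\gamma_0}a\,\Ea_\Sigma(h).
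$$
We apply Proposition~\ref{prop-conc} to $F$ and to $-F$, with
$$
j=\lceil\sqrt N\rceil,\qquad L=N-j,\qquad a=\gamma_0\Lambda N^{-1/2},\qquad\gamma=\gamma_0/a.
$$
Here $G_k$ is the set of $\theta\in\Theta_N$ with $A>0$ such that $\Sigma_{k-1}(\theta)$ satisfies \eqref{ell}. We have $t=a/(2\gamma_0)$ and $Lat/2\geq\Lambda^2/8$. On $\Omega$, the terms with $k\leq j$ contribute at most $c\Lambda N^{-1/2}$ to $\pi_N(f)-\pi(f)$. We conclude that
\begin{equation}\label{lln}
\PP\Big(X_k\in\Ca_u\mbox{ for all }k\leq N,\quad|\pi_N(f)-\pi(f)|\leq\Lambda^CN^{-1/2}\Big)\geq1-cN^{-3}.
\end{equation}

We now remove the randomization. Run the original and the randomized chains together, with a maximal coupling of their transitions at each step. Suppose that their positions have agreed and stayed in $\Ca_u$ up to time $k$. Then their means $M_k$ differ by at most $N^{-5}/k$. Consequently their matrices $A_k$ differ by at most $cN^{-5}\Lambda\log N\leq N^{-4}$. Since $A_k\geq I/c$, the estimate \eqref{tv-lip} shows that the next positions differ with probability at most $cN^{-4}$. The event in \eqref{lln} depends only on the positions, so \eqref{lln} also holds for the original chain.

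By \eqref{lyap}, we may apply \eqref{lln} to the coordinate functions and their pairwise products. Together with \eqref{welford}, this gives the estimates for $M_N$ and $S_N$. Almost sure convergence follows from the Borel--Cantelli lemma. \qed

\section{Some illustrations}\label{sec-ill}

\subsection{Log-concave models}

Case (a) requires neither smoothness nor strong convexity. It includes Laplace densities, logistic regression posteriors with log-concave priors, and uniform laws on polytopes. Through $U_1$, it also includes any measurable density on a convex body that is bounded above and away from zero.

\subsection{Polynomial potentials}

Let $U$ be a polynomial that tends to $+\infty$ at infinity. Then (b) holds for every $\kappa>0$. We use two standard facts of semi-algebraic geometry~\cite{bcr}: $U(x)\geq|x|^\alpha/c-c$ for some $\alpha>0$, and $U$ has finitely many critical values. The first gives the growth condition. By the second, the gradient flow carries any point into a fixed compact sub-level set without increasing $U$. From there a segment leads to the origin.

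This covers banana-shaped targets. It also covers $U(x)=c+x_1^2+x_1^2x_2^2+x_2^2$, for which the random walk Metropolis chain is not geometrically ergodic~\cite{jh,rt}.

\subsection{Heavy tailed targets}

For a Student density with $\nu$ degrees of freedom, $U(x)=c+\frac{\nu+d}2\log(1+|x|^2/\nu)$. The gradient is bounded and $U$ increases along rays. So (b) holds with $\kappa=1/(\nu+d)$, and Theorem~\ref{theo-main} applies when $\nu+d\geq100C_d$.

\subsection{Finite mixture models}

Let $\pi$ be a finite mixture of nondegenerate Gaussian densities. Then $U$ differs by a bounded function from the minimum of the component potentials, and $|\nabla U(x)|\leq c(1+|x|)$. Join $x$ by a segment to the center of a component that attains this minimum at $x$, and then to the origin. This verifies (b) for every $\kappa>0$.

\appendix

\section{Frozen transitions}\label{app-frozen}

In this appendix $(X_n)$ is the original chain and $(\Fa_n)$ is its filtration. We set $\ell:=\lceil\gamma_0\Lambda\rceil$, so that $\ell\leq\Lambda^C\leq N^{0.01}$.

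\begin{lem}\label{lem-mix}
Let $\Sigma$ satisfy \eqref{ell}. For $|f|\leq1$ and $j\geq0$,
\begin{equation}\label{var}
\Var_\pi(P_\Sigma^jf)\leq e^{-j/\gamma_0}+c\,e^{-3u/2}.
\end{equation}
Moreover, $\Vert\delta_xP_\Sigma^\ell-\pi\Vert_\tv\leq N^{-2}$ for every $x\in\Ca_u$.
\end{lem}

\begin{proof}
Let $v_j$ be the left side of \eqref{var}, and put $\omega:=4\pi(U>3u)\leq c\,e^{-3u/2}$. By \eqref{poin}, $v_j\leq\gamma_0\Ea_\Sigma(P_\Sigma^jf)+\omega$. Since the spectrum lies in $[0,1]$, we also have $\Ea_\Sigma(P_\Sigma^jf)\leq v_j-v_{j+1}$. Hence $v_{j+1}-\omega\leq(1-1/\gamma_0)(v_j-\omega)$, which proves \eqref{var}.

By Lemma~\ref{lem-poin}, the chain started at $x$ accepts a move by time $\ell/2$, except with probability at most $c\,e^{-\Lambda/2}$. Given the time of the first such move, the new position has a law $\eta$ with $d\eta/d\pi\leq\Lambda^Ce^u$. For $j\geq\ell/2$, Cauchy--Schwarz gives
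$$
|\eta P_\Sigma^j(f)-\pi(f)|^2\leq\Lambda^Ce^u\big(e^{-\Lambda/2}+c\,e^{-3u/2}\big)\leq N^{-6}.\qedhere
$$
\end{proof}

For $n\geq N^{0.9}$ and $b\geq1$ with $n+\ell+b\leq N$, consider the conditional law of $(X_{n+\ell+1},\ldots,X_{n+\ell+b})$ given $\Fa_n$. Let $\Delta_{n,b}$ be its total variation distance to the law of $b$ consecutive states of the stationary chain with transition $P_{\Sigma_n}$.

\begin{lem}\label{lem-block}
We have $\EE(\Delta_{n,b})\leq c\,(\ell+b)^2\Lambda^2/n+cN^{-1.8}$.
\end{lem}

\begin{proof}
Consider the $\Fa_n$-measurable event
$$
\Omega_n:=\{X_k\in\Ca_u\mbox{ for all }k\leq n\}\cap\{\Vert S_n-S_\pi\Vert\leq n^{-0.49}\}.
$$
By Theorem~\ref{theo-main}(i) and \eqref{lln}, its complement has probability at most $cN^{-1.8}$. On $\Omega_n$ we have $I/c\leq\Sigma_n\leq cI$. As long as the chain stays in $\Ca_u$, we also have $\Vert S_{n+j}-S_n\Vert\leq cj\Lambda^2/n$.

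By \eqref{tv-lip}, the next $\ell+b$ steps can be coupled with those of the $P_{\Sigma_n}$-chain started at $X_n$. The probability that they separate before the adaptive chain leaves $\Ca_u$ is at most $c(\ell+b)^2\Lambda^2/n$. By \eqref{lln}, the unconditional probability of leaving $\Ca_u$ by time $N$ is at most $cN^{-3}$. Lemma~\ref{lem-mix} completes the proof.
\end{proof}

\subsection*{Proof of Theorem~\ref{theo-main}(ii)}

Apply Lemma~\ref{lem-block} with $b=1$ and $n=N-\ell-1$. This gives $\Vert\mathrm{Law}(X_N)-\pi\Vert_\tv\leq\Lambda^C/N$. \qed

\subsection*{Proof of Theorem~\ref{theo-main}(iii)}

We use Bernstein's blocking method. Assume $|f|\leq1$ and $\pi(f)=0$. The matrix $\Sigma_\star$ satisfies \eqref{ell} for all large $N$. Taking $N=j$ in \eqref{var} gives $\Var_\pi(P^j_{\Sigma_\star}f)=O(j^{-4})$. Thus the series $\sigma^2(f)$ converges absolutely. If $\sigma_b^2$ denotes the variance of a sum of $b$ consecutive values of $f$ along the stationary $P_{\Sigma_\star}$-chain, then $\sigma_b^2/b\to\sigma^2(f)$.

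By part (i), the sum of $f(X_k)$ over $k\leq N^{0.9}$ is $o(\sqrt N)$ in probability. Cut the remaining times into alternating short blocks of length $\ell$ and long blocks of length $b:=\lceil N^{0.1}\rceil$. The first short block and the incomplete last pair contribute $O(b)$ and may be discarded. In all uses of Lemma~\ref{lem-block} below, its bound is at most $cN^{-0.68}$.

Let $\zeta_i$ be the sum over the $i$-th long block, and let $n_i$ be the time just before the preceding short block. Then $\zeta_i$ is $\Fa_{n_{i+1}}$-measurable, and there are $(1+o(1))N/b$ such blocks. Every stationary chain above has marginal $\pi$, so $|\EE(\zeta_i\,|\,\Fa_{n_i})|\leq2b\,\Delta_{n_i,b}$. Hence
$$
\sum_i\EE\big|\EE(\zeta_i\,|\,\Fa_{n_i})\big|\leq cN^{0.32}=o(\sqrt N).
$$
On $\Omega_{n_i}$, the estimate \eqref{tv-lip} shows that stationary blocks for $P_{\Sigma_{n_i}}$ and $P_{\Sigma_\star}$ are within $cb\,n_i^{-0.49}\leq cN^{-0.34}$ in total variation. Therefore
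$$
\EE\big|\Var(\zeta_i\,|\,\Fa_{n_i})-\sigma_b^2\big|\leq c\,b^2\,\big(N^{-0.68}+N^{-0.34}\big)=o(1),
$$
uniformly in $i$. The martingale differences $N^{-1/2}(\zeta_i-\EE(\zeta_i\,|\,\Fa_{n_i}))$ are bounded by $2b/\sqrt N\to0$, and the sum of their conditional variances tends to $\sigma^2(f)$ in $\LL_1$. By the martingale central limit theorem~\cite[Corollary 3.1]{hh}, $N^{-1/2}\sum_i\zeta_i$ has the required Gaussian limit.

For each short block, condition on the past up to $\ell$ steps before it begins. As $b\geq\ell$, this past includes the previous short block. By Lemma~\ref{lem-block}, the conditional means again sum to $o(\sqrt N)$ in $\LL_1$. The centered sums are martingale differences with total variance at most $cN\ell^2/b=o(N)$. So the short blocks are negligible. \qed

\section{Some technical proofs}\label{app-tech}

\subsection*{Proof of Lemma~\ref{lem-hull}}

Let $e_1,\ldots,e_d$ be the standard basis. Fix $r_1>0$ so small that $U_0\leq c$ at $M_{n_0}$ and at the points $M_{n_0}+r_1e_i$, uniformly over the randomized initial conditions. Let $Q$ be the list consisting of these $d+1$ points and of the $X_k$ with $n_0<k\leq n$. Its convex hull $H$ contains $M_n$. On $\Omega$, convexity gives $H\subset\{U_0\leq2u\}$.

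Uniformly in $v\in\RR^d$, the matrix $v^{\otimes2}+\sum_i(v+r_1e_i)^{\otimes2}$ is comparable, up to constant factors, to $I+v^{\otimes2}$. Applying this with $v=M_{n_0}-M_n$ in \eqref{welford}, we find
$$
\frac nc\,S_n\leq\sum_{y\in Q}(y-M_n)^{\otimes2}\leq c\,n\,S_n.
$$
Pass to affine coordinates in which $M_n=0$ and $S_n=I$. For every unit vector $e$,
$$
\sum_{y\in Q}(e'y)^2\geq n/c\quad\mbox{and}\quad\sum_{y\in Q}(1+|y|^2)\leq c\,n.
$$
So some $y\in Q$ satisfies $|e'y|\geq(1\vee|y|)/c$. Both $0$ and $y/(1\vee|y|)$ belong to $H\cap B(0,1)$. This convex set therefore has width at least $1/c$ in every direction.

By John's theorem~\cite{john}, a convex body contains an ellipsoid whose $d$-fold dilation about its center contains the body. Hence $H\cap B(0,1)$ contains a ball of radius $1/(2dc)\geq1/u$. Its center $p$ satisfies \eqref{fit}. \qed

\end{document}
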